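# Weighted Automata with Mixed Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted automata whose transitions may use several products of series, such as the Hadamard, shuffle and infiltration products. Equivalence is known to be decidable for each such product on its own. We assign a *slope* to every non-degenerate product and prove that, over two or more letters, equivalence is decidable when all slopes agree and $\Pi^0_1$-complete otherwise. If the shuffle is among the products, the same dichotomy holds over one letter.

## 1 Introduction

Equivalence of weighted automata over the rationals has been known to be decidable since the work of Schützenberger [12]. Several non-linear extensions retain this property. They include polynomial automata [3], whose transitions multiply series pointwise, and weighted basic parallel processes [5], whose transitions shuffle them. The infiltration product gives a third model [6]. A common explanation was given by Boreale and Gorla for streams [4], and by Clemente for arbitrary alphabets [7]: for an infinite family of commutative products, each member yields automata with decidable equivalence.

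These results concern one product at a time, whereas specifications often need several. In a process calculus, the Hadamard product is synchronous composition, the shuffle is interleaving, and infiltration is composition with optional synchronisation. In enumeration, a recurrence such as
$$u_0=1,\qquad u_{n+1}=\sum_{k=0}^n\binom nk\,u_k^2\,u_{n-k}\tag{†}$$
uses both a pointwise product and a binomial convolution, which is the one-letter shuffle. This leads to the question of which products can be combined without losing decidability. To our knowledge, it has remained open.

We answer the question for the whole family, over every alphabet with at least two letters. Apart from degenerate cases, each product has a *slope* in $\mathbb Q\cup\{\infty\}$. The Hadamard, infiltration and shuffle products have slopes $0$, $1$ and $\infty$. A group of binomial transforms acts on the slopes by affine maps (Section 3). Products of equal slope define one another, so combining them is harmless (Section 4).

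Every other combination is undecidable. We exhibit one series, supported on the words with equally many $a$'s and $b$'s, that can be defined using either shuffle alone or infiltration alone (Section 5). Multiplying it pointwise with a polynomial automaton suffices to check the runs of a counter machine. In particular, any two of the three classical products give an undecidable theory. A second reduction shows that one letter is enough when one of the slopes is infinite (Section 6). The case of one letter and several slopes, all finite, is not settled here.

## 2 Preliminaries

Fix a non-empty finite alphabet $\Sigma$. A *series* is a function $f\colon\Sigma^*\to\mathbb Q$. Its *output* is $o(f)=f(\varepsilon)$, and its *derivative* by $a\in\Sigma$ is given by $(\partial_af)(w)=f(aw)$. For $r\in\mathbb Q$ we write $e_r$ for the series $w\mapsto r^{|w|}$, with $0^0=1$.

The number of occurrences of $a$ in $w$ is $|w|_a$. If $I$ is a set of positions of $w$, then $w_I$ is the subword at those positions.

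**Definition 2.1 (Product rule).** A *rule* is a triple $p=(\alpha,\beta,\gamma)\in\mathbb Q^3$ with $\alpha\gamma=\beta(\beta-1)$. Its *product* $*_p$ is defined by $o(f*_pg)=o(f)\,o(g)$ and
$$\partial_a(f*_pg)=\alpha\,(f*_pg)+\beta\,(\partial_af*_pg+f*_p\partial_ag)+\gamma\,(\partial_af*_p\partial_ag).$$

These are the bilinear, associative and commutative products studied in [7]. Induction on $|w|$ shows that $(f*_pg)(w)$ is well-defined, is bilinear in $f$ and $g$, and is computable from their values on words of length at most $|w|$. We identify a rule with its product.

**Example 2.2.** The rules $(0,0,1)$, $(0,1,0)$ and $(0,1,1)$ give the *Hadamard* product $\odot$, the *shuffle* $\parallel$ and the *infiltration* $\uparrow$. For $w$ of length $n$,
$$(f\odot g)(w)=f(w)g(w),$$
$$(f\parallel g)(w)=\sum_{I\uplus J=\{1,\dots,n\}}f(w_I)g(w_J),\qquad (f\uparrow g)(w)=\sum_{I\cup J=\{1,\dots,n\}}f(w_I)g(w_J).$$

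## 3 Mixed-Product Automata

### 3.1 Syntax and semantics

Let $P$ be a finite set of rules. The *$P$-terms* over a set $X$ of variables are generated by
$$s,t::=0\mid x\in X\mid r\cdot s\mid s+t\mid s*_pt\qquad(r\in\mathbb Q,\ p\in P).$$
An assignment of series to the variables extends to terms in the evident way.

**Definition 3.1.** A *$P$-automaton* consists of a finite set $X$, an output $o(x)\in\mathbb Q$ for each $x\in X$, and a $P$-term $\Delta_ax$ for each $x\in X$ and $a\in\Sigma$. Its *semantics* is the assignment $[\![-]\!]$ satisfying
$$o([\![x]\!])=o(x),\qquad \partial_a[\![x]\!]=[\![\Delta_ax]\!].$$
A series is *$P$-finite* if it equals $[\![t]\!]$ for some $P$-automaton and $P$-term $t$.

These equations express the values on words of length $n+1$ through those on words of length at most $n$. Hence the semantics exists, is unique, and has computable coefficients. All statements below that a series is $P$-finite are effective: an automaton can be computed from the given data.

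The series $e_r$ is $P$-finite, by $o(x)=1$ and $\Delta_ax=r\cdot x$. Disjoint unions of automata give closure under linear combinations and the products in $P$.

The *equivalence problem for $P$* asks whether two given $P$-finite series are equal. It amounts to testing their difference for zero, and it belongs to $\Pi^0_1$.

**Example 3.2.** Over one letter, the sequence (†) is defined by $o(u)=1$ and $\Delta_au=(u\odot u)\parallel u$.

For the Hadamard product, an operational presentation is convenient. A *register machine* has a deterministic finite control and finitely many rational registers with given initial values. It reads a word **from right to left**. At each letter it updates the registers by a polynomial map that depends on the letter and the control state. Its result is a polynomial in the registers that depends on the last control state. These are essentially the polynomial automata of [3].

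**Lemma 3.3.** The series computed by a register machine is $\{\odot\}$-finite.

### 3.2 Slopes and transforms

**Definition 3.4 (Slope).** A rule $(\alpha,\beta,\gamma)$ is *degenerate* if $\beta=\gamma=0$. Otherwise its *slope* is $\beta/\gamma$, understood as $\infty$ when $\gamma=0$. We write $\mathrm{Sl}(P)$ for the set of slopes of the non-degenerate rules in $P$.

The rules of infinite slope are exactly the triples $(\alpha,1,0)$. To move between finite slopes we use a two-parameter version of the Newton transform, which is known to relate the Hadamard and infiltration products [2].

**Definition 3.5 (Transform).** For $\lambda,\mu\in\mathbb Q$ with $\lambda\ne0$, define $T=T_{\lambda,\mu}$ by
$$(Tf)(w)=\sum_{I\subseteq\{1,\dots,|w|\}}\lambda^{|I|}\mu^{|w|-|I|}f(w_I).$$
For a rule $p=(\alpha,\beta,\gamma)$, put
$$p^T=\Bigl(\lambda\alpha+\mu-2\beta\mu+\frac{\gamma\mu^2}{\lambda},\ \ \beta-\frac{\gamma\mu}{\lambda},\ \ \frac\gamma\lambda\Bigr),$$
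and let $P^T=\{p^T\mid p\in P\}$.

**Lemma 3.6.** Let $T=T_{\lambda,\mu}$.

1. $T$ is a linear bijection with inverse $T_{1/\lambda,-\mu/\lambda}$, and $Te_r=e_{\lambda r+\mu}$.
2. $p^T$ is a rule, and it is degenerate exactly when $p$ is. If $p$ has slope $\kappa$, then $p^T$ has slope $\lambda\kappa-\mu$, with $\infty$ left fixed.
3. $T(f*_pg)=Tf*_{p^T}Tg$ for all series $f,g$.
4. If $f$ is $P$-finite, then $Tf$ is $P^T$-finite.

## 4 Decidability

This section treats the case of a single slope. We show that $P$-finiteness depends only on $\mathrm{Sl}(P)$, and then reduce to the following known result.

**Theorem 4.1** ([3, 5]; see also [7])**.** The equivalence problems for $\{\odot\}$ and for $\{\parallel\}$ are decidable.

Two products of equal slope differ only by a geometric factor.

**Lemma 4.2.** Let $p$ and $q$ be non-degenerate rules of equal slope. One can compute $r\in\mathbb Q$ such that $f*_pg=(f*_qg)*_qe_r$ for all $f,g$.

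**Proposition 4.3.** If $\mathrm{Sl}(P)\subseteq\mathrm{Sl}(Q)$, then every $P$-finite series is $Q$-finite.

*Proof.* Rewrite all terms from the inside out, adding a variable for each series $e_r$ that is needed.

If $p$ is non-degenerate, choose $q\in Q$ of the same slope. Replace $s*_pt$ by $(s*_qt)*_qe_r$, as in Lemma 4.2.

If $p=(\alpha,0,0)$, then $f*_pg=o(f)\,o(g)\,e_\alpha$ by Definition 2.1. Outputs of terms are computable, so $s*_pt$ can be replaced by a scalar multiple of $e_\alpha$.

The original series, together with the added ones, satisfy the new equations. By uniqueness they form the semantics of the new automaton. ∎

**Theorem 4.4.** If $|\mathrm{Sl}(P)|\le1$, then the equivalence problem for $P$ is decidable.

*Proof.* Let $f$ be $P$-finite. If $\mathrm{Sl}(P)\subseteq\{\infty\}$, then $f$ is $\{\parallel\}$-finite by Proposition 4.3.

Otherwise $\mathrm{Sl}(P)=\{\kappa\}$ with $\kappa$ finite. For $T=T_{1,\kappa}$ we have $\mathrm{Sl}(P^T)=\{0\}$. Hence $Tf$ is $\{\odot\}$-finite, by Lemma 3.6 and Proposition 4.3. Moreover, $Tf=0$ exactly when $f=0$.

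In both cases Theorem 4.1 decides whether $f=0$. ∎

## 5 Balanced Words

We now isolate what a second slope contributes. Let $a,b\in\Sigma$ be distinct. A word is *balanced* if it lies in $\{a,b\}^*$ and contains equally many $a$'s and $b$'s.

**Definition 5.1.** The series $D$ has value $n!$ on balanced words of length $2n$, and value $0$ on all other words.

Only the support of $D$ will matter for the reduction. The factorial weights are what make it definable.

**Lemma 5.2.** $D$ is $\{\parallel\}$-finite.

*Proof.* For $c\in\{a,b\}$, let $x_c$ be the indicator series of the one-letter word $c$. Its derivative by $c$ is $e_0$, and its other derivatives are zero. We claim that
$$\partial_aD=x_b\parallel D,\qquad \partial_bD=x_a\parallel D.$$

The value $(x_b\parallel D)(w)$ is the sum of $D$ over all ways of deleting one $b$ from $w$. It is zero unless $w\in\{a,b\}^*$ and $|w|_b=|w|_a+1$. In that case, with $n=|w|_b$, it is $n\cdot(n-1)!=n!$. Thus it always equals $D(aw)$. The second equation is symmetric.

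All other derivatives of $D$ vanish. The four series $D,x_a,x_b,e_0$ therefore form the semantics of a $\{\parallel\}$-automaton. ∎

For infiltration we pass through a transform. Define
$$C(m,n)=\sum_{k\ge0}k!\binom mk\binom nk,\qquad S(m,n)=\sum_{k\ge0}k\cdot k!\binom mk\binom nk.$$
The first sum counts the matchings of a complete bipartite graph and is a value of a Charlier polynomial. The point is that both arguments can be incremented without division.

**Lemma 5.3.** For all $m,n\ge0$,
$$C(m+1,n)=(n+1)\,C(m,n)-S(m,n),$$
$$S(m+1,n)=(m+1)\bigl(n\,C(m,n)-S(m,n)\bigr).$$

**Lemma 5.4.** $D$ is $\{\uparrow\}$-finite.

*Proof.* A balanced subword of length $2k$ is obtained by choosing $k$ occurrences of $a$ and $k$ occurrences of $b$. Hence
$$(T_{1,1}D)(w)=C(|w|_a,|w|_b).$$

Consider the register machine with registers $(m,n,c,s)$, initial values $(0,0,1,0)$, and updates
$$a\colon\ (m,n,c,s)\mapsto\bigl(m+1,\ n,\ (n+1)c-s,\ (m+1)(nc-s)\bigr),$$
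$$b\colon\ (m,n,c,s)\mapsto\bigl(m,\ n+1,\ (m+1)c-s,\ (n+1)(mc-s)\bigr).$$
Other letters change nothing, and the result is $c$.

Both $C$ and $S$ are symmetric. By Lemma 5.3, the machine therefore maintains $c=C(m,n)$ and $s=S(m,n)$. So $T_{1,1}D$ is $\{\odot\}$-finite, by Lemma 3.3.

The inverse transform $T_{1,-1}$ sends the rule $(0,0,1)$ to $(0,1,1)$. Lemma 3.6 now gives the claim. ∎

## 6 Undecidability

A *two-counter machine* has finitely many locations, among them $\ell_0$ and $\ell_f$, and instructions $t_1,\dots,t_k$. Each instruction leads from a location to a location and performs one operation: it increments a counter, decrements a positive counter, or checks that a counter is zero. A run is *successful* if it goes from $(\ell_0,0,0)$ to $(\ell_f,0,0)$. Existence of a successful run is $\Sigma^0_1$-complete [10].

We simulate such a machine imperfectly by a register machine, and then use $D$ to discard the faulty simulations.

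A *path* is a sequence of instructions leading from $\ell_0$ to $\ell_f$, without regard to the counters. Its *effect* is its number of increments minus its number of decrements. Its *weight* is the last value of $z$ when the following updates are applied to $(c_1,c_2,z)=(0,0,1)$.

| Instruction | Update |
|---|---|
| increment counter $j$ | $c_j\leftarrow c_j+1$ |
| decrement counter $j$ | $(c_j,z)\leftarrow(c_j-1,\ z\,c_j)$ |
| check that counter $j$ is zero | $c_j\leftarrow0$ |

**Lemma 6.1.** A path is a successful run if and only if its weight is non-zero and its effect is zero.

**Theorem 6.2.** Let $|\Sigma|\ge2$. Given a $\{\odot\}$-finite series $H$, it is $\Pi^0_1$-hard to decide whether $H\odot D=0$. Consequently, the equivalence problems for $\{\odot,\parallel\}$ and $\{\odot,\uparrow\}$ are $\Pi^0_1$-hard.

*Proof.* Fix a two-counter machine. Let $\epsilon_i$ be $1$, $-1$ or $0$ according as $t_i$ is an increment, a decrement or a check. Encode $t_i$ by
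$$\mathrm{code}(t_i)=a^{3i+\epsilon_i}\,b^{3i}.$$
The numbers $3i+\epsilon_i$ are pairwise distinct, so this is a prefix code. The code of a path is balanced exactly when the path has effect zero.

Define $H(w)$ to be the weight of $\pi$ if the mirror image of $w$ is the code of a path $\pi$, and $0$ otherwise. A register machine computes $H$ as follows.

- Its control holds the current location and the proper prefix of a code word read so far.
- On completing the code of an instruction that starts at the current location, it applies that instruction's update and moves to the target location.
- On any input that cannot continue in this way, it enters a sink.
- Its result is $z$ if the control holds $\ell_f$ and the empty prefix, and $0$ otherwise.

Thus $H$ is $\{\odot\}$-finite by Lemma 3.3.

Mirroring preserves balance. Hence $H\odot D\ne0$ exactly when some path has non-zero weight and zero effect. By Lemma 6.1, this says that the machine has a successful run.

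By Lemmas 5.2 and 5.4, the series $H\odot D$ is both $\{\odot,\parallel\}$-finite and $\{\odot,\uparrow\}$-finite. This gives the last assertion. ∎

For one letter we use *conjunctive grammars*. In binary normal form, their productions have the shapes
$$A\to a,\qquad A\to B_1C_1\,\&\cdots\&\,B_mC_m\quad(m\ge1).$$
The second shape puts into $L(A)$ every word that lies in all the concatenations $L(B_j)L(C_j)$.

Emptiness of conjunctive grammars over one letter is $\Pi^0_1$-complete [9]. Membership of the empty word is decidable, and a grammar can be effectively brought into binary normal form while preserving its non-empty words [11]. So the problem remains $\Pi^0_1$-hard for grammars in this form.

**Theorem 6.3.** Over $\Sigma=\{a\}$, the equivalence problem for $\{\odot,\parallel\}$ is $\Pi^0_1$-hard.

*Proof.* Take a variable $x_A$ for each nonterminal. Put $o(x_A)=1$ if $A\to a$ is a production, and $o(x_A)=0$ otherwise. Set
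$$\Delta_ax_A=\sum_{A\to B_1C_1\&\cdots\&B_mC_m}(x_{B_1}\parallel x_{C_1})\odot\cdots\odot(x_{B_m}\parallel x_{C_m}).$$
Writing $g_A(n)=[\![x_A]\!](a^n)$, we obtain
$$g_A(n+1)=\sum_{A\to B_1C_1\&\cdots\&B_mC_m}\ \prod_{j=1}^m\ \sum_{i=0}^n\binom ni\,g_{B_j}(i)\,g_{C_j}(n-i).$$

All these numbers are non-negative. We show by strong induction that $g_A(n)>0$ exactly when $a^{n+1}\in L(A)$.

For $n=0$ this holds by the choice of outputs. For the step, the induction hypothesis shows that the innermost sum is positive exactly when, for some $i$, we have $a^{i+1}\in L(B_j)$ and $a^{n-i+1}\in L(C_j)$. No nonterminal generates the empty word, so this means $a^{n+2}\in L(B_j)L(C_j)$. The product and the outer sum then express the conjunction and the choice of production.

Hence $[\![x_A]\!]=0$ exactly when $L(A)=\emptyset$. ∎

It remains to transport these two theorems to arbitrary slopes.

**Theorem 6.4 (Dichotomy).** Let $P$ be a finite set of rules, and suppose that $|\Sigma|\ge2$ or $\infty\in\mathrm{Sl}(P)$. The equivalence problem for $P$ is decidable if $|\mathrm{Sl}(P)|\le1$, and $\Pi^0_1$-complete otherwise.

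*Proof.* The first case is Theorem 4.4. In the second, choose distinct slopes $\kappa,\kappa'\in\mathrm{Sl}(P)$ with $\kappa$ finite, taking $\kappa'=\infty$ if possible. Put
$$(R,T)=\begin{cases}\bigl(\{\odot,\parallel\},\ T_{1,-\kappa}\bigr)&\text{if }\kappa'=\infty,\\[2pt] \bigl(\{\odot,\uparrow\},\ T_{\kappa'-\kappa,\,-\kappa}\bigr)&\text{otherwise.}\end{cases}$$
By Theorems 6.2 and 6.3, testing an $R$-finite series for zero is $\Pi^0_1$-hard over $\Sigma$.

Lemma 3.6 gives $\mathrm{Sl}(R^T)=\{\kappa,\kappa'\}$. If $f$ is $R$-finite, then $Tf$ is $R^T$-finite, and hence $P$-finite by Proposition 4.3. Since $Tf=0$ exactly when $f=0$, this is the required reduction. Membership in $\Pi^0_1$ was noted in Section 3.1. ∎

**Corollary 6.5.** In the undecidable cases of Theorem 6.4, no recursively enumerable proof system is sound and complete for equivalence. Moreover, no computable function of two inequivalent automata bounds the length of a shortest word on which they differ.

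*Proof.* Either would make a $\Pi^0_1$-complete set recursively enumerable. ∎

## 6 Discussion

Over two or more letters, we have determined which sets of products have a decidable equivalence problem. The known decidable classes turn out to be maximal within this family. Adding a further product to Hadamard, shuffle or infiltration automata either defines no new series or makes equivalence undecidable.

The closest work is Clemente's treatment of single products [7], together with its predecessors [3, 4, 5, 6]. The family of products and the format of the automata come from there, and our positive result is a reduction to those decision procedures. For shuffle combined with synchronisation, undecidability is in keeping with the classical results on Petri nets [8]. The contribution here is the exact boundary, including the combinations of finite slopes, which do not contain the shuffle.

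The reductions use several earlier ideas. Multiplying by a counter to forbid a decrement at zero comes from the lower bound for polynomial automata by Benedikt, Duff, Sharad and Worrell [3]. Replacing zero tests by resets, and checking at the end that nothing was lost, goes back to Araki and Kasami [1]. Here that final check is performed by the series $D$. Theorem 6.3 is a direct encoding of the theorem of Jeż and Okhotin [9].

Two directions remain open. The first is the one-letter case with finite slopes only. By the argument of Theorem 6.4, undecidability of $\{\odot,\uparrow\}$ over one letter would settle it. Neither of our reductions applies, since $D$ needs two letters and Theorem 6.3 relies on the shuffle adding lengths exactly.

The second is concatenation, which lies outside the commutative family. Combining it with shuffle gives weighted processes with both sequential and interleaving composition. Our reductions need a product of finite slope, so they say nothing about that calculus.

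## A Proofs about automata and transforms

**Proof of Lemma 3.3.** Let $\delta$ be the control transition function, $\varphi_{q,a}$ the update maps and $\eta_q$ the result polynomials. Add a register $s_q$ for each control state, holding $1$ if $q$ is the current state and $0$ otherwise. On reading $a$, perform the simultaneous updates
$$s_{q'}\leftarrow\sum_{\delta(q,a)=q'}s_q,\qquad v\leftarrow\sum_qs_q\,\varphi_{q,a}(v),$$
and take $\sum_qs_q\eta_q(v)$ as the result. We may therefore assume a single control state, with updates $\varphi_a$ and result $\eta$.

Let $f_i(w)$ be the value of register $i$ after reading $w$. Since words are read from right to left,
$$f_i(aw)=\varphi_{a,i}\bigl(f_1(w),\dots,f_d(w)\bigr).$$
A polynomial applied pointwise is a $\{\odot\}$-term, with constants expressed through $e_1$. Thus $f_1,\dots,f_d,e_1$ form the semantics of a $\{\odot\}$-automaton, and $\eta$ supplies the required term. ∎

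**Proof of Lemma 3.6.** Split the sum defining $(Tf)(aw)$ according to whether $I$ contains the first position. This gives
$$o(Tf)=o(f),\qquad \partial_aTf=T(\sigma_af),\quad\text{where }\sigma_af=\lambda\,\partial_af+\mu f.\tag{1}$$

*Item 1.* Linearity is immediate, and $Te_r=e_{\lambda r+\mu}$ is the binomial theorem. Let $T'=T_{1/\lambda,-\mu/\lambda}$. By (1), both $T'T$ and $TT'$ preserve outputs and commute with every $\partial_a$. By induction on words, both are the identity.

*Item 2.* Write $p^T=(\alpha',\beta',\gamma')$ and $h=\gamma\mu/\lambda$. Then
$$\alpha'\gamma'=\alpha\gamma+h-2\beta h+h^2=(\beta-h)^2-(\beta-h)=\beta'(\beta'-1).$$
If $\gamma=0$, then $\gamma'=0$ and $\beta'=\beta$. Otherwise $\gamma'\ne0$ and $\beta'/\gamma'=\lambda\beta/\gamma-\mu$.

*Item 3.* Substitute $\partial_af=(\sigma_af-\mu f)/\lambda$, and likewise for $g$, in Definition 2.1. By bilinearity,
$$\sigma_a(f*_pg)=\alpha'(f*_pg)+\beta'(\sigma_af*_pg+f*_p\sigma_ag)+\gamma'(\sigma_af*_p\sigma_ag).\tag{2}$$
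Write $*'$ for $*_{p^T}$. We prove $T(f*_pg)(w)=(Tf*'Tg)(w)$ by induction on $w$, for all $f,g$ at once. At the empty word both sides equal $o(f)\,o(g)$. For the step, (1), (2) and the induction hypothesis give
$$\begin{aligned}
T(f*_pg)(aw)&=T\bigl(\sigma_a(f*_pg)\bigr)(w)\\
&=\bigl(\alpha'(Tf*'Tg)+\beta'(\partial_aTf*'Tg+Tf*'\partial_aTg)+\gamma'(\partial_aTf*'\partial_aTg)\bigr)(w)\\
&=(Tf*'Tg)(aw).
\end{aligned}$$

*Item 4.* Let $t^T$ be the term $t$ with every $*_p$ replaced by $*_{p^T}$. Given a $P$-automaton, keep its outputs and put
$$\Delta'_ax=\lambda\cdot(\Delta_ax)^T+\mu\cdot x.$$
Under the assignment $x\mapsto T[\![x]\!]$, each term $t^T$ denotes $T[\![t]\!]$, by linearity and item 3. By (1), this assignment satisfies the equations of the new automaton. It is therefore its semantics. ∎

## B Proofs towards decidability

**Proof of Lemma 4.2.** Write $q=(\alpha,\beta,\gamma)$.

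Suppose $\gamma\ne0$, and let $T=T_{\gamma,\beta}$. Then $q^T=(0,0,1)$. The rule $p^T$ also has slope $0$, so it is $(0,0,s)$ for some $s\ne0$. By induction on $w$,
$$(f*_{p^T}g)(w)=s^{|w|}f(w)g(w),$$
that is, $f*_{p^T}g=(f\odot g)\odot e_s$.

Suppose $\gamma=0$, and let $T=T_{1,\alpha}$. Then $q^T=(0,1,0)$ and $p^T=(s,1,0)$ for some $s$. The operation $f\star g=(f\parallel g)\parallel e_s$ satisfies $o(f\star g)=o(f)\,o(g)$ and
$$\partial_a(f\star g)=s\,(f\star g)+\partial_af\star g+f\star\partial_ag.$$
Hence $\star$ coincides with $*_{p^T}$.

In both cases $f*_{p^T}g=(f*_{q^T}g)*_{q^T}e_s$ for all $f,g$. By Lemma 3.6(1) we can compute $r$ with $Te_r=e_s$. By Lemma 3.6(3), the series $f*_pg$ and $(f*_qg)*_qe_r$ then have the same image under $T$. Since $T$ is injective, they are equal. ∎

## C Proofs about balanced words

**Proof of Lemma 5.3.** We use the convention $\binom m{-1}=0$. Since $(j+1)\binom n{j+1}=(n-j)\binom nj$,
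$$\sum_kk!\binom m{k-1}\binom nk=\sum_j(n-j)\,j!\binom mj\binom nj=n\,C(m,n)-S(m,n).\tag{3}$$
By Pascal's rule, $C(m+1,n)$ is $C(m,n)$ plus the left-hand side of (3). This is the first identity.

Since $k\binom{m+1}k=(m+1)\binom m{k-1}$, the sum $S(m+1,n)$ is $m+1$ times the left-hand side of (3). This is the second. ∎

## D Proofs about counter machines

**Proof of Lemma 6.1.** Along a successful run, the registers $c_1,c_2$ agree with the counters, because every reset is applied to a register that is already zero. Each decrement multiplies $z$ by a positive integer, so the weight is non-zero. The counters start and end at zero, so the effect is zero.

Conversely, suppose that a path has non-zero weight and zero effect. No decrement is applied to a register holding zero, since $z$ would then vanish permanently. By induction, $c_1$ and $c_2$ are non-negative throughout.

Let $L$ be the sum of the values erased by resets. After each prefix of the path, the number of increments minus the number of decrements equals $c_1+c_2+L$. At the end this quantity is zero, and all its contributions are non-negative. Thus both registers end at zero and every erased value was zero.

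Every check was therefore made on a zero counter, and every decrement on a positive one. The path is a successful run. ∎
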